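\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{Averaged projections and robust Banach property (T)\\
without commutator estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}. Oppenheim gave a criterion for robust Banach property (T) in terms of angles between compact subgroups. It rests on a convergence theorem for the powers of an average of $N$ projections, whose earlier proofs depend on an estimate for commutators. We show that this estimate is not needed: it is enough to bracket a product of three projections in two ways. The resulting proof covers the full range of Oppenheim's criterion and of his convergence theorem, and it relaxes the bound on the cosines of the angles from $\frac{1}{8N-11}$ to $\frac{1}{4N-7}$.

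\section{Introduction}

Strong Banach property (T), which is due to V. Lafforgue \cite{L1,L2}, yields fixed points for affine actions on Banach spaces, as well as expanders that do not embed coarsely in such spaces. In \cite{O1}, Oppenheim showed that a weaker property suffices for both applications, and established it for groups generated by compact subgroups that meet at large angles. Our aim is a simpler proof of this result. We first fix the terminology.

Let $G$ be a locally compact group with left Haar measure $\mu$, generated by a compact symmetric set $K$. Representations are always strongly continuous, and for a representation $\pi$ on $X$ we write $X^\pi$ for the space of invariant vectors. Given a class $\cE$ of Banach spaces and $s_0 \geq 0$, let $\cF=\cF(\cE,K,s_0)$ consist of the representations $\pi$ on spaces in $\cE$ with $\Vert\pi(g)\Vert\leq e^{s_0}$ for all $g\in K$. The completion of $C_c(G)$ for the seminorm $\Vert f\Vert_{\cF}=\sup_{\pi\in\cF}\Vert\pi(f)\Vert$ is denoted $C_{\cF}$.

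\begin{definition}[\cite{O1}]
\label{def:robust}
We say that $G$ has robust Banach property (T) with respect to $\cE$ if, for some $s_0>0$, there are real symmetric functions $f_n\in C_c(G)$ of integral $1$ that converge in $C_{\cF(\cE,K,s_0)}$, and whose limit $p$ acts in each $\pi\in\cF(\cE,K,s_0)$ as a projection on $X^\pi$.
\end{definition}

There is also a formulation in \cite{O1} with the condition $\Vert\pi(g)\Vert\leq e^{s l(g)}$, for an arbitrary length $l$ and a small $s>0$. It follows from the one above because $l$ is bounded on $K$.

From now on, $G$ is generated by $N\geq 2$ compact subgroups $K_1,\dots,K_N$ of positive measure, each $K_{i,j}=\langle K_i,K_j\rangle$ is compact, and $K=\bigcup_{i\neq j}K_{i,j}$. These subgroups are open, so the functions
$$k_i=\frac{1_{K_i}}{\mu(K_i)},\qquad k_{i,j}=\frac{1_{K_{i,j}}}{\mu(K_{i,j})}$$
lie in the convolution algebra $C_c(G)$. With $\lambda$ the left regular representation of $K_{i,j}$, put
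$$A_{i,j}=\lambda(k_ik_j-k_{i,j}),\qquad
\cos^{\cE}_{\max}=\sup_{X\in\cE}\ \max_{i\neq j}\ \Vert A_{i,j}\otimes id_X\Vert_{B(L^2(K_{i,j};X))}.$$

\begin{theorem}
\label{thm:main}
If $\cos^{\cE}_{\max}<\frac{1}{4N-7}$, then $G$ has robust Banach property (T) with respect to $\cE$, and one can take $f_n=\left(\frac{k_1+\dots+k_N}{N}\right)^n$ in Definition \ref{def:robust}.
\end{theorem}

With the smaller bound $\frac{1}{8N-11}$, this is \cite[Theorem 4.3]{O1}. We also recover, with the new bound, its two versions that refer only to unitary representations \cite[Theorems 4.9, 4.15]{O1}. The use of angles between subgroups to prove property (T) goes back to Dymara and Januszkiewicz \cite{DJ}, Ershov and Jaikin-Zapirain \cite{EJ} and Kassabov \cite{Ka}.

\subsection{Earlier proofs}

The difficulty lies in a statement about projections $P_1,\dots,P_N$ in a Banach space. Assuming that each product $P_iP_j$ is close to a projection $P_{i,j}$ on $\im P_i\cap\im P_j$, one must show that the powers of $T=\frac1N\sum_kP_k$ converge in norm at a uniform rate. We know of two proofs, both by Oppenheim, and each shows that $T$ contracts some energy.

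The original proof \cite[Theorem 3.13]{O1} builds the energy from the operators $P_i-P_j$. The later and shorter proof \cite[Theorem 2.6]{O2} builds it from the operators $I-P_j$. That proof also handles unequal weights and angles, which we do not consider. On the other hand, it requires $\Vert P_k\Vert<\frac{N}{N-1}$, so it does not cover the whole range of the original statement.

Both proofs move $P_k$ past another projection, at the cost of a commutator. Both therefore need a lemma that bounds commutators by the energy (\cite[Lemma 3.12]{O1}, \cite[Lemma 2.8]{O2}). This lemma is their main technical step, and it has two stages. The commutator is first bounded in terms of the operators $P_i-P_{i,j}$, and these are then compared with the energy by an absorption argument.

\subsection{The present proof}

We build the energy from the operators $P_i-P_{i,j}$ themselves, so there is nothing to compare. We also never exchange two projections, so no commutator appears. Instead, the associative law $(P_iP_j)P_k=P_i(P_jP_k)$ says that $P_{i,j}P_k$ is close to $P_iP_{j,k}$, and hence that
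$$(P_i-P_{i,j})P_k\quad\text{is close to}\quad P_i(P_k-P_{j,k}).$$
Thus applying $P_k$ turns one term of the energy into a different term of the same energy. The exact form of this relation, identity \eqref{eq:key} below, gives the contraction directly.

The choice of energy and the use of \eqref{eq:key} are what is new here. The surrounding plan, namely contracting an energy, summing a geometric series and passing to regular representations, is that of \cite{O1}. Related contraction arguments for property (T) appear in the work of Fisher and Margulis \cite{FM} and of de la Salle \cite{S2}.

\medskip
\noindent\textbf{Structure of this paper.} Section 2 collects definitions and standard facts. The convergence theorem is proved in Section 3. In Section 4 we deduce Theorem \ref{thm:main} and its two unitary versions. Section 5 contains two examples concerning the constants. The results quoted in subsection \ref{sec:vector} serve only for the unitary versions, as they do in \cite{O1}. The proof of Theorem \ref{thm:main} does not use them.

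\section{Background}

\subsection{The angle between two projections}

A projection is a bounded idempotent operator on a Banach space.

\begin{definition}[\cite{O1}]
\label{def:angle}
Let $P_1,P_2$ be projections, given together with a projection $P_{1,2}=P_{2,1}$ on $\im P_1\cap\im P_2$ such that $P_{1,2}P_1=P_{1,2}P_2=P_{1,2}$. Set
$$\cos\angle(P_1,P_2)=\max\{\Vert P_1P_2-P_{1,2}\Vert,\ \Vert P_2P_1-P_{1,2}\Vert\}.$$
\end{definition}

The relations $P_1P_{1,2}=P_2P_{1,2}=P_{1,2}$ hold automatically. If all three projections are orthogonal projections in a Hilbert space, the number above is the cosine of the Friedrichs angle between $\im P_1$ and $\im P_2$, because $P_1P_2-P_{1,2}=(P_1-P_{1,2})(P_2-P_{1,2})$.

\subsection{Representations of compact groups}

For an operator $A$ on $L^2(\Omega)$, we abbreviate the norm of $A\otimes id_X$ on the Bochner space $L^2(\Omega;X)$ to $\Vert A\Vert_X$. The next lemma is standard (see \cite[Proposition 2.7]{S1} and \cite[Section 2]{O1}), and we include its proof.

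\begin{lemma}
\label{lem:transfer}
Let $\pi$ be a representation of a compact group $L$ on $X$, with $\Vert\pi(g)\Vert\leq b$ for all $g\in L$. Then $\Vert\pi(f)\Vert\leq b^2\Vert\lambda(f)\Vert_X$ for all $f\in C(L)$.
\end{lemma}

\begin{proof}
Both sides scale with the Haar measure, so let $L$ have measure $1$. Define $J:X\to L^2(L;X)$ by $(Jv)(g)=\pi(g^{-1})v$. Then $b^{-1}\Vert v\Vert\leq\Vert Jv\Vert\leq b\Vert v\Vert$, and $J\pi(h)=(\lambda(h)\otimes id_X)J$ for $h\in L$. Integrating against $f$ gives
\[\Vert\pi(f)v\Vert\leq b\Vert(\lambda(f)\otimes id_X)Jv\Vert\leq b^2\Vert\lambda(f)\Vert_X\Vert v\Vert.\qedhere\]
\end{proof}

\subsection{Vector valued $L^2$ spaces}
\label{sec:vector}

We write $d_{BM}$ for the multiplicative Banach--Mazur distance and $[X_0,X_1]_\theta$ for complex interpolation.

\begin{lemma}
\label{lem:stability}
Let $A$ be a bounded operator on $L^2(\Omega)$.
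\begin{enumerate}
\item $\Vert A\Vert_H\leq\Vert A\Vert$ for a Hilbert space $H$, and $\Vert A\Vert_X\leq d_{BM}(X,Y)\Vert A\Vert_Y$ for isomorphic spaces $X,Y$.
\item For each $c\geq0$, the condition $\Vert A\Vert_X\leq c$ passes to $l_2$-sums, subspaces, quotients and ultraproducts.
\item $\Vert A\Vert_{[X_0,X_1]_\theta}\leq\Vert A\Vert_{X_0}^{1-\theta}\Vert A\Vert_{X_1}^{\theta}$ for a compatible pair $(X_0,X_1)$.
\end{enumerate}
\end{lemma}

The assertions on Hilbert spaces and $l_2$-sums are checked coordinate by coordinate, and the one on $d_{BM}$ by conjugating with an isomorphism. The rest is \cite[Lemma 3.1]{S1}.

Let $T_{p_1}(X)$ and $C_{p_2}(X)$ be the Gaussian type and cotype constants of $X$, and let $\Vert\cdot\Vert_{S^r}$ be the Schatten norm.

\begin{proposition}[{\cite[Proposition 3.3]{S1}}]
\label{prop:schatten}
Suppose $1<p_1\leq2\leq p_2<\infty$, $2\leq r<\infty$ and $\frac1{p_1}-\frac1{p_2}<\frac1r$. For some $M=M(p_1,p_2,r)$, the inequality
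$$\Vert A\Vert_X\leq M\,T_{p_1}(X)\,C_{p_2}(X)\,\Vert A\Vert_{S^r}$$
holds for all $A\in S^r(L^2(\Omega))$ and all $X$ of type $p_1$ and cotype $p_2$.
\end{proposition}

Below, $M$ may be any constant for which this inequality holds. An explicit value is recorded in \cite[Remark 4.13]{O1}.

\section{Averaged projections in a Banach space}

\begin{theorem}
\label{thm:averaged}
Let $P_1,\dots,P_N$, $N\geq2$, be projections in a Banach space $X$, with $\Vert P_i\Vert\leq\beta$ for all $i$ and $\cos\angle(P_i,P_j)\leq\gamma$ for all $i\neq j$. Suppose that
$$\rho=\frac{1+\gamma+(N-2)(\beta+\beta\gamma+3\gamma)}{N}<1 .$$
Then the powers of $T=\frac{P_1+\dots+P_N}{N}$ converge to a projection $T^\infty$ on $\bigcap_i\im P_i$, and
$$\Vert T^\infty-T^n\Vert\leq\frac{2\beta(\beta+\beta^2+\gamma)}{1-\rho}\,\rho^{\,n-1}\qquad(n\geq1).$$
\end{theorem}

\begin{proof}
For $i\neq j$ let $E_{i,j}=P_iP_j-P_{i,j}$. Then $\Vert E_{i,j}\Vert\leq\gamma$, $E_{i,j}P_j=E_{i,j}$ and $E_{i,j}P_{i,j}=0$. Define
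$$D(v)=\max_{i\neq j}\Vert(P_i-P_{i,j})v\Vert ,$$
the maximum being over ordered pairs. The triangle inequality through $P_{j,k}v$ gives $\Vert P_kv-P_jv\Vert\leq2D(v)$. Consequently,
\begin{equation}
\label{eq:errors}
\begin{aligned}
\Vert E_{i,j}v\Vert&=\Vert E_{i,j}(P_j-P_{i,j})v\Vert\leq\gamma D(v),\\
\Vert E_{i,j}P_kv\Vert&=\Vert E_{i,j}(P_k-P_{i,j})v\Vert\leq3\gamma D(v).
\end{aligned}
\end{equation}

\noindent\textbf{Step 1: $D(Tv)\leq\rho D(v)$.} For distinct $i,j,k$, the two bracketings of $P_iP_jP_k$ give $(P_{i,j}+E_{i,j})P_k=P_i(P_{j,k}+E_{j,k})$. Subtracting both sides from $P_iP_k$, we get
\begin{equation}
\label{eq:key}
(P_i-P_{i,j})P_k=P_i(P_k-P_{j,k})-P_iE_{j,k}+E_{i,j}P_k .
\end{equation}
By \eqref{eq:errors}, it follows that $\Vert(P_i-P_{i,j})P_kv\Vert\leq(\beta+\beta\gamma+3\gamma)D(v)$. For $k=i$ and $k=j$, the vector $(P_i-P_{i,j})P_kv$ equals $(P_i-P_{i,j})v$ and $E_{i,j}v$ respectively, of norms at most $D(v)$ and $\gamma D(v)$. Averaging over $k$ proves the claim.

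\medskip
\noindent\textbf{Step 2: the limit.} Let $B=\beta+\beta^2+\gamma$. Since $P_i-P_{i,j}=P_i-P_iP_j+E_{i,j}$, we have $D(v)\leq B\Vert v\Vert$. Also $\Vert(P_j-T)v\Vert\leq2D(v)$, so Step 1 gives
\begin{equation}
\label{eq:decay}
\Vert(P_j-T)T^n\Vert\leq2B\rho^n\qquad(n\geq0).
\end{equation}
As $T-T^2=\frac1N\sum_jP_j(P_j-T)$, this implies $\Vert T^{n+1}-T^{n+2}\Vert\leq2\beta B\rho^n$. Hence $T^n$ converges to an operator $T^\infty$ at the stated rate. In the limit, \eqref{eq:decay} reads $P_jT^\infty=T^\infty$, so $T^\infty$ maps into $\bigcap_j\im P_j$. It fixes this subspace pointwise because $T$ does, and is therefore a projection on it.
\end{proof}

\begin{remark}
Theorem \ref{thm:averaged} contains \cite[Theorem 3.13]{O1}, whose hypotheses are
$$\gamma<\frac1{8N-11},\qquad\beta<1+\frac{1-(8N-11)\gamma}{N-2+(3N-4)\gamma}.$$
Indeed, clearing the denominator turns the second inequality into
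$$1+(N-2)\beta+(3N-4)\beta\gamma+(5N-7)\gamma<N.$$
The left side equals $N\rho+2(N-1)(1+\beta)\gamma$, so $\rho<1$.
\end{remark}

\section{Robust Banach property (T)}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functions $f_n$ are real, symmetric and of integral $1$, being convolution powers of such a function. Let $c=\cos^{\cE}_{\max}$. Since $(4N-7)c<1$, we can choose $s_0>0$ with
$$e^{3s_0}\,\frac{N-1+(4N-7)c}{N}<1 .$$
Let $\pi\in\cF=\cF(\cE,K,s_0)$ act on $X$, and put $P_i=\pi(k_i)$ and $P_{i,j}=\pi(k_{i,j})$. These operators are the averages of $\pi$ over $K_i$ and $K_{i,j}$. By invariance of the Haar measure, they are projections on the vectors fixed by these groups, and $P_{i,j}P_i=P_{i,j}P_j=P_{i,j}$. By the assumptions on generation, $\im P_{i,j}=\im P_i\cap\im P_j$ and $\bigcap_i\im P_i=X^\pi$.

We have $\Vert P_i\Vert\leq e^{s_0}$, and Lemma \ref{lem:transfer} for $L=K_{i,j}$ gives $\cos\angle(P_i,P_j)\leq e^{2s_0}c$. For $\beta=e^{s_0}$ and $\gamma=e^{2s_0}c$, the rate in Theorem \ref{thm:averaged} satisfies
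$$\rho\leq e^{3s_0}\,\frac{1+c+(N-2)(1+4c)}{N}<1 .$$
So $\pi(f_n)=T^n$ converges to a projection on $X^\pi$, with an error bound independent of $\pi$. Thus $(f_n)$ is Cauchy in $C_{\cF}$, and its limit $p$ acts in each $\pi$ as this projection.
\end{proof}

To state the unitary versions we use the following notation from \cite{O1}.
\begin{itemize}
\item $\overline{\cE}$ is the closure of $\cE$ under subspaces, quotients, $l_2$-sums, ultraproducts and complex interpolation between two of its members.
\item $B_{BM}(\cE,\delta)$ consists of the spaces at Banach--Mazur distance at most $1+\delta$ from a member of $\cE$.
\item $Int(\cE,\geq\theta)$ consists of the spaces $[X_0,X_1]_{\theta'}$ with $X_1\in\cE$, $X_0$ arbitrary and $\theta\leq\theta'\leq1$.
\end{itemize}
For $0<c\leq c'<2$, let $\theta(c,c')=\frac{\ln2-\ln c'}{\ln2-\ln c}$, so that $2(c/2)^{\theta(c,c')}=c'$.

\begin{observation}
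\label{obs:enlarge}
If $\cos^{\cE}_{\max}\leq c$, then $\cos_{\max}$ is at most $c$ on $\overline{\cE}$, and at most $c'$ on both $B_{BM}(\cE,\frac{c'}{c}-1)$ and $Int(\cE,\geq\theta(c,c'))$.
\end{observation}

\begin{proof}
Apply Lemma \ref{lem:stability} to each $A_{i,j}$. For the last class, note that $A_{i,j}\otimes id_{X_0}$ is a difference of two averages of isometries. Hence $\Vert A_{i,j}\Vert_{X_0}\leq2$ and $\Vert A_{i,j}\Vert_{[X_0,X_1]_{\theta'}}\leq2(c/2)^{\theta'}\leq c'$.
\end{proof}

\subsection{Robust Banach property (T) via angles in Hilbert spaces}

Let $\cH$ be the class of Hilbert spaces.

\begin{theorem}
\label{thm:hilbert}
Let $0<c\leq c'<\frac1{4N-7}$. Suppose that for all $i\neq j$, in every unitary representation of $K_{i,j}$, the Friedrichs angle between the fixed spaces of $K_i$ and $K_j$ has cosine at most $c$. Then the conclusion of Theorem \ref{thm:main} holds for
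$$\cE=\overline{B_{BM}(\cH,\tfrac{c'}{c}-1)\cup Int(\cH,\geq\theta(c,c'))}.$$
\end{theorem}

\begin{proof}
For the regular representation, the hypothesis says that $\Vert A_{i,j}\Vert\leq c$. So $\cos^{\cH}_{\max}\leq c$ by Lemma \ref{lem:stability}, and $\cos^{\cE}_{\max}\leq c'$ by Observation \ref{obs:enlarge}. Theorem \ref{thm:main} now applies.
\end{proof}

\subsection{Robust Banach property (T) via Schatten norms}

Let $p_1,p_2,r,M$ be as in Proposition \ref{prop:schatten}, and let $\mathcal{T}(p_1,p_2,a,b)$ be the class of spaces with $T_{p_1}(X)\leq a$ and $C_{p_2}(X)\leq b$.

\begin{theorem}
Let $0<c\leq c'<\frac1{4N-7}$, and suppose that $M\Vert A_{i,j}\Vert_{S^r}\leq c$ for all $i<j$. Then the conclusion of Theorem \ref{thm:main} holds for
$$\cE=\overline{\bigcup_{a,b\geq1,\ abc\leq c'}Int\big(\mathcal{T}(p_1,p_2,a,b),\geq\theta(abc,c')\big)}.$$
\end{theorem}

\begin{proof}
Since $A_{j,i}=A_{i,j}^*$, the hypothesis holds for all $i\neq j$. By Proposition \ref{prop:schatten}, $\cos_{\max}$ is at most $abc$ on $\mathcal{T}(p_1,p_2,a,b)$. Observation \ref{obs:enlarge} gives $\cos^{\cE}_{\max}\leq c'$, and Theorem \ref{thm:main} applies.
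\end{proof}

\section{Examples}

\subsection{Hyperplanes at equal angles}

A familiar configuration (compare \cite{Ka}) limits any improvement of Theorem \ref{thm:averaged}. For $0<\gamma<\frac1{N-1}$, take a basis of unit vectors $u_1,\dots,u_N$ of $\mathbb{C}^N$ with $\langle u_i,u_j\rangle=-\gamma$ for $i\neq j$. Let $P_i$ be the orthogonal projection on $u_i^\perp$. Then $\cos\angle(P_i,P_j)=\gamma$ and $\bigcap_i\im P_i=\{0\}$, while $\sum_iu_i$ is an eigenvector of $T$ with eigenvalue $\frac{(N-1)(1+\gamma)}{N}$.

For $N=2$ this eigenvalue equals $\rho$, so the rate in Theorem \ref{thm:averaged} is optimal in that case. For general $N$ it tends to $1$ as $\gamma\to\frac1{N-1}$. Hence the condition $\gamma<\frac1{4N-7}$, to which the theorem reduces when $\beta=1$, is within a factor of $4$ of the best possible.

\subsection{Groups generated by Heisenberg and Abelian pairs}

Let $G$ be a discrete group generated by subgroups $K_1,\dots,K_N$ of prime order $q$. Suppose that any two of them either commute or are the standard generating subgroups of a Heisenberg group modulo $q$. The cosines in unitary representations are then known to be at most $1/\sqrt q$ (see \cite{EJ} or \cite[Section 5.2]{O1}). Theorem \ref{thm:hilbert} therefore applies as soon as $q>(4N-7)^2$, in place of the condition $q>(8N-11)^2$ of \cite{O1}.

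\end{document}
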